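\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Pp}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Avl}{\mathop{\underline{\rm Av}}}
\newcommand{\Avu}{\mathop{\overline{\rm Av}}}

\title[The Levinson Case for Arbitrary Domains]{The Diffusion Exit Problem in the Levinson Case for Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the exit of a dynamical system perturbed by small white noise from an arbitrary domain, assuming only that the unperturbed orbit reaches the boundary. For almost every initial point, almost surely, the exit converges to the deterministic one along a set of noise levels of upper logarithmic density at least $1/2$. In particular, no other limit in probability is possible. For rectifiable boundaries, convergence in probability holds as the noise vanishes. In general, $1/2$ cannot be replaced by a number larger than $1-1/e$, and there is a planar domain in which the vanishing noise limit fails to exist for every constant unit drift.
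\end{abstract}

\maketitle

\section{Introduction}

Exit distributions are a central object in the theory of small random perturbations of dynamical systems, see~\cite{FW}. They solve the Dirichlet problem for elliptic operators with a small parameter at the second derivatives. They also serve as building blocks for the long-term analysis of noisy systems, as in~\cite{nhn}.

The most basic situation is the one in which the unperturbed orbit itself reaches the boundary of the domain $D$. Levinson~\cite{Levinson} showed that if the orbit crosses a smooth boundary transversally, then the random exit point converges to the deterministic one. Almada Monter and Bakhtin~\cite{AB} found the joint scaling limit of the exit time and the exit point under this assumption, and Bakhtin and \'Swi\k{e}ch~\cite{BS} obtained Gaussian limits for conditioned exits.

The crossing is essential to these arguments. The diffusion is uniformly close to the orbit, so it exits, asymptotically, between the time when the orbit leaves $D$ and the time when it leaves $\overline D$. The viscosity approach of Barles and Perthame~\cite{BP} is built on the same two times. For general domains, Bardi and Bottacin~\cite{BB} combine vanishing viscosity with a regularization of the domain. The two times can differ for an open set of initial points, for example when the orbits run into a Cantor set. We know of no earlier result showing that the diffusion then notices the boundary at all.

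In this paper we remove all assumptions on the boundary. Levinson's theorem turns out to be false in this generality: there is a compact planar set that stops every ray issued from a disc, but is transparent to the diffusion along a sequence of noise levels, whatever the direction of the drift. Our main result is that no set can be transparent at all small noise levels. On logarithmic average over the noise level, the diffusion exits where the orbit does with probability at least $1/2$. This holds for every closed target and in every dimension, and it persists under conditioning on any event. We also give two conditions under which the probability is~$1$.

The result can be viewed as a substitute for Hall's lemma~\cite{Hall}, which bounds the harmonic measure of a set from below by the size of its projection. We use the second moment method, in which a factor $2$ is the usual price for nonreversibility, see~\cite{FS}. The idea of averaging an energy over a parameter comes from Kaufman's proof~\cite{Kaufman} of Marstrand's projection theorem. Here the parameter is the noise level, and the key fact is that the averaged and symmetrized Green function depends only on the distance between two orbits. The examples use the Venetian blind construction, see~\cite{Davies},\cite{CMT}, together with sets akin to the parabolic Cantor set of~\cite{MPT}. A related phenomenon for the heat equation, found by Kaufman and Wu~\cite{KW}, is that caloric measure and length on a graph $t=f(x)$ can have different null sets.

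Section~\ref{sec:main} contains the main theorem and its corollaries, which are proved in Section~\ref{sec:proof}. In Section~\ref{sec:plane} we construct the two planar examples, using three lemmas whose proofs are collected in Section~\ref{sec:aux}.

\section{Main result}\label{sec:main}

Let $d\ge2$. Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be $C^3$ functions, bounded together with their first three derivatives, with $\sigma\sigma^*$ uniformly positive definite. We write $(S^t)_{t\in\R}$ for the flow of $b$, and $X_\eps(t,x)$, $\eps\in(0,1]$, for the solution of
\[
dX_\eps=b(X_\eps)\,dt+\eps\sigma(X_\eps)\,dW,\qquad X_\eps(0,x)=x.
\]
One Wiener process $W$ drives all these equations.

We regard $\eps$ as an additional coordinate that does not move and apply \cite[Theorem 4.6.5]{Kunita}. This gives a version such that, almost surely, the map $(x,\eps)\mapsto(X_\eps(t,x),\eps)$ is a $C^1$-diffeomorphism for each $t$, also across $\eps=0$, and its derivatives are jointly continuous in $(t,x,\eps)$.

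The initial point $\xi$ is a random vector independent of $W$, with an arbitrary absolutely continuous distribution. We put $X_\eps(t)=X_\eps(t,\xi)$. Differentiating at $\eps=0$ we get, almost surely and locally uniformly in $t$,
\begin{equation}\label{eq:expansion}
X_\eps(t)=S^t\xi+\eps\phi(t)+o(\eps),\qquad
\phi(t)=\Phi(t)\int_0^t\Phi(s)^{-1}\sigma(S^s\xi)\,dW(s),
\end{equation}
where $\Phi(t)=DS^t(\xi)$.

Let $M\subset\R^d$ be \emph{any closed set}, for instance the boundary of an open set. Define
\[
\tau_\eps=\inf\{t\ge0: X_\eps(t)\in M\},\qquad T(x)=\inf\{t\ge0: S^tx\in M\},\qquad z(x)=S^{T(x)}x,
\]
and put $T=T(\xi)$, $z=z(\xi)$. Our only assumption on the geometry is that
\[
0<T<\infty\quad\text{almost surely.}
\]
We are interested in the events
\[
E_{\eps,\eta}=\{|\tau_\eps-T|\le\eta\},\qquad\eta>0.
\]

For a bounded measurable function $u(\eps)$, we denote by $\Avl u$ and $\Avu u$ the lower and upper limits of
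\[
\frac1{\log(1/\eps_0)}\int_{\eps_0}^1u(\eps)\,\frac{d\eps}{\eps}
\]
as $\eps_0\to0$. The upper logarithmic density of a set $\mathcal E\subset(0,1]$ is $\Avu\one_{\mathcal E}$. We call a Borel set \emph{rectifiable} if countably many $C^1$-hypersurfaces cover it up to a set of zero Hausdorff measure $\Hc^{d-1}$.

\begin{theorem}\label{thm:main}
Let $\eta>0$ and let $A$ be any event in the $\sigma$-algebra generated by $\xi$ and $W$.
\begin{enumerate}
\item[(a)] For every closed set $M$,
\[
\Avl\Pp(A\cap E_{\eps,\eta})\ge\tfrac12\Pp(A).
\]
\item[(b)] If, on $A$, the time $T$ is not isolated in $\{t\ge0:S^t\xi\in M\}$, then
\[
\Avl\Pp(A\cap E_{\eps,\eta})=\Pp(A).
\]
\item[(c)] If, on $A$, the point $z$ belongs to a fixed rectifiable set, then
\[
\lim_{\eps\to0}\Pp(A\cap E_{\eps,\eta})=\Pp(A).
\]
\end{enumerate}
\end{theorem}

Since $A$ is arbitrary, part (a) has a pathwise form.

\begin{corollary}\label{cor:pathwise}
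Almost surely, there is a set $\mathcal E\subset(0,1]$ of upper logarithmic density at least $1/2$ such that, as $\eps\to0$ within $\mathcal E$,
\begin{equation}\label{eq:pathwise}
\tau_\eps\to T,\qquad X_\eps(\tau_\eps)\to z,\qquad
\eps^{-1}\bigl(X_\eps(\tau_\eps)-S^{\tau_\eps}\xi\bigr)\to\phi(T).
\end{equation}
If $\tau_\eps$ converges in probability as $\eps\to0$, its limit is $T$. If $X_\eps(\tau_\eps)$, defined arbitrarily on $\{\tau_\eps=\infty\}$, converges in probability, its limit is $z$.
\end{corollary}

For boundaries of finite area, Levinson's theorem holds for almost every constant drift.

\begin{corollary}\label{cor:area}
Suppose that $M$ has $\sigma$-finite $\Hc^{d-1}$-measure. For Lebesgue almost every $v\in\R^d$, if $b\equiv v$, then $(\tau_\eps,X_\eps(\tau_\eps))\to(T,z)$ in probability for all $\sigma$ and $\xi$ as above.
\end{corollary}

\begin{remark}\rm
The last limit in~\eqref{eq:pathwise} is the part of the Gaussian scaling limit of~\cite{AB} that makes sense without a tangent plane. If $M$ is a smooth hypersurface transversal to $b(z)$, decomposing $\phi(T)$ along $b(z)$ and $T_zM$ gives the limit of $\eps^{-1}(\tau_\eps-T,X_\eps(\tau_\eps)-z)$ found there. The additional deterministic perturbations allowed in~\cite{AB} are not considered here.
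\end{remark}

\begin{remark}\rm
Let $D$ be any bounded open set, $M=\partial D$, and let $g\ge0$ be continuous on $\partial D$. Let $u_\eps$ be the Perron solution of
\[
\tfrac{\eps^2}{2}\mathop{\rm tr}(\sigma\sigma^*D^2u_\eps)+b\cdot\nabla u_\eps=0\ \text{ in }D,\qquad u_\eps=g\ \text{ on }\partial D.
\]
For $\xi\in D$ we have $\E u_\eps(\xi)=\E g(X_\eps(\tau_\eps))$, so part (a) gives $\Avl\E u_\eps(\xi)\ge\frac12\E g(z)$. Thus, on logarithmic average, $u_\eps$ is at least half of the solution given by the method of characteristics.
\end{remark}

\begin{remark}\rm
We have not determined the best constant in part (a). By Theorem~\ref{thm:cantor} below, it lies between $1/2$ and $1-1/e\approx0.632$.
\end{remark}

\section{Permeable boundaries in 2 dimensions}\label{sec:plane}

In this section we show that neither the loss of probability nor the averaging in Theorem~\ref{thm:main}(a) can be avoided. We take $d=2$, $\sigma\equiv I$ and $b\equiv v$ with $|v|=1$, so that
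\[
X_\eps(t,x)=x+tv+\eps W(t).
\]
Examples in higher dimensions follow by taking products with $\R^{d-2}$.

\begin{theorem}\label{thm:cantor}
For every $\theta>0$ there is a Cantor set $M\subset[0,1]^2$ with $\Hc^1(M)<\infty$ that meets every horizontal line through $[0,1]^2$ and satisfies
\[
\Avu\Pp\{\tau_\eps<\infty\}\le1-1/e+\theta
\]
for $v=e_1=(1,0)$ and $\xi$ uniformly distributed on $[-2,-1]\times[0,1]$.
\end{theorem}

\begin{theorem}\label{thm:opaque}
Let $B$ be the closed unit disc and let $\xi$ be uniformly distributed on $B$. There are a compact set $M\subset\{1<|x|<5\}$ that meets every ray starting in $B$, and a sequence $\eps_n\to0$, such that
\[
\sup_{|v|=1}\Pp\{\tau_{\eps_n}<\infty\}\to0.
\]
\end{theorem}

In the second example, Theorem~\ref{thm:main} shows that $\tau_\eps$ has no limit in distribution on $[0,\infty]$, for any $v$. Let $D$ be the component of $\{|x|<10\}\setminus M$ containing~$B$. Prescribe the boundary values $1$ on $M$ and $0$ on the outer circle. Then, for every unit vector $v$, the solutions of $\frac{\eps^2}2\Delta u_\eps+v\cdot\nabla u_\eps=0$ in $D$ have no limit as $\eps\to0$, even in the sense of distributions.

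We measure the size of a compact set $K$ by its cross-section
\[
c_{\eps,v}(K)=\int_\ell\Pp\{X_\eps(\cdot,x)\text{ hits }K\}\,dx.
\]
Here $\ell=\{x\cdot v=t_0\}$ is any line such that $K\subset\{x\cdot v\ge t_0\}$. We write $\pi_vK$ for the orthogonal projection of $K$ along $v$, $|\pi_vK|$ for its length, and $K^r$ for the closed $r$-neighborhood of $K$. The following three lemmas are proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lm:cross}
The cross-section does not depend on the choice of $\ell$. It is monotone, subadditive, and invariant under translations and under simultaneous rotations of $K$ and $v$. Also, $c_{\eps,v}(\eps^2K)=\eps^2c_{1,v}(K)$. Moreover:
\begin{enumerate}
\item[(i)] The integral of the hitting probability over any line orthogonal to $v$ is at most $c_{\eps,v}(K)$.
\item[(ii)] If $K$ has diameter at most $R$ and $\pi_vK$ is a union of at most $n$ intervals, then $c_{\eps,v}(K)\le|\pi_vK|+Cn\eps\sqrt{R+\eps^2}$, where $C$ is an absolute constant.
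\item[(iii)] Given $\eps,v,K$ and $\theta>0$, there is $r>0$ such that $c_{\eps,v'}(K^r)\le c_{\eps,v}(K)+\theta$ whenever $|v'-v|\le r$.
\end{enumerate}
\end{lemma}

The second lemma describes a wall whose rows have been distributed among $m$ layers. A horizontal line still meets one layer, while the diffusion meets the layers almost independently.

\begin{lemma}\label{lm:layers}
Let $v=\pm e_1$, $m\ge2$, $n\ge1$ and $0\le\beta\le m$. Let $P\subset[0,r]\times[0,h]$ be compact with $c_{\eps,v}(P)\le\beta h$. For $\Delta\ge\max(2r,\eps^2)$, put $H=mnh$ and
\[
P'=\bigcup_{j=0}^{mn-1}\Bigl(P+\bigl((j\bmod m)\Delta,\ jh\bigr)\Bigr).
\]
Then, with $C_m$ depending only on $m$,
\[
\frac{c_{\eps,v}(P')}{H}\le1-\Bigl(1-\frac\beta m\Bigr)^m
+C_m\Bigl(\frac{h}{\eps\sqrt\Delta}+\frac{\eps^2}{\Delta}+\frac{\eps\sqrt\Delta}{H}\Bigr).
\]
\end{lemma}

The third lemma is the classical Venetian blind construction. We need the bound on the total length to be independent of all parameters. Slopes are always compared in absolute value, and the vertical direction has infinite slope.

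\begin{lemma}\label{lm:blinds}
Let $J$ be a vertical segment of length $h$ and let $\delta,\zeta,r>0$. There is a finite union $J^*\subset J^r$ of vertical segments of total length at most $e^4h$ with two properties. Every line of slope at most $\delta$ that meets $J$ also meets $J^*$. For every $v$ of slope at least $2\delta$, $|\pi_vJ^*|\le\zeta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Let $N=mn$ with $m,n\ge2$, and let $M$ be the attractor of the maps
\[
x\mapsto \frac xN+\Bigl(\frac{j\bmod m}{m},\frac jN\Bigr),\qquad j=0,\dots,N-1.
\]
The images of $[0,1]^2$ under these maps are disjoint subsquares, one in each of $N$ rows. So $M$ is a Cantor set of finite length with $\pi_{e_1}M=[0,1]$.

Fix $k\ge1$ and put $w=N^{-k}$. The set $M$ is covered by $N^{k-1}$ translates of the set $P'$ of Lemma~\ref{lm:layers} with $P=[0,w]^2$, $\Delta=Nw/m$ and $H=Nw$. Let $Q$ be a large number, $N>Q^2$, and suppose that
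\begin{equation}\label{eq:window}
Qw/N\le\eps^2\le w/Q.
\end{equation}
By Lemma~\ref{lm:cross}(ii) we may take $\beta=1+CQ^{-1/2}$. Each of the three error terms in Lemma~\ref{lm:layers} is at most $\sqrt{m/Q}$. Since $N^{k-1}H=1$, we get
\[
\Pp\{\tau_\eps<\infty\}\le c_{\eps,e_1}(M)\le1-(1-1/m)^m+C'_mQ^{-1/2}.
\]
The values of $\eps$ that satisfy~\eqref{eq:window} for no $k$ have logarithmic density $2\log Q/\log N$. It remains to choose $m$, then $Q$, and then $N$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opaque}]
\emph{Step 1.} We claim that for every $\theta>0$ there are $H>0$, $\delta\in(0,1/10)$ and a finite union of segments $P$ such that:
\begin{itemize}
\item $P$ meets every line of slope at most $\delta$ that meets $\{0\}\times[0,H]$;
\item $c_{1,v}(P)\le\theta H$ for all $v$ of slope at most $2\delta$.
\end{itemize}

Let $P_0=\{0\}\times[0,H_0]$. If $H_0$ is large, then $c_{1,\pm e_1}(P_0)\le\beta_0H_0$ with $\beta_0=2$. Apply Lemma~\ref{lm:layers} repeatedly with $\eps=1$ and $m=2$, each time choosing first $\Delta$ and then $n$ large. Since $1-(1-\beta/2)^2=\beta-\beta^2/4$, we obtain finite unions $P_k$ of vertical segments with
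\[
\pi_{e_1}P_k=[0,H_k],\qquad c_{1,\pm e_1}(P_k)\le\beta_kH_k,\qquad\beta_{k+1}=\beta_k-\beta_k^2/8.
\]
As $\beta_k\to0$, we can fix $k$ with $\beta_k<\theta$ and put $H=H_k$. Let $P$ be obtained by slightly extending every segment of $P_k$ at both ends. For small $\delta$, the first property holds because of the extension, and the second by Lemma~\ref{lm:cross}(iii).

\emph{Step 2.} Let $J$ be any segment and let $r,\theta'>0$. We claim that for each sufficiently small $\eps$ there is a finite union of segments $J'\subset J^r$ that meets every line meeting $J$ and satisfies $\sup_vc_{\eps,v}(J')\le\theta'$.

Let $l=2e^4|J|+1$. Take $P,H,\delta$ from Step 1 with $\theta=\theta'/(12l)$. Put $N=\lceil\pi/\delta\rceil$ and consider the $N$ coordinate frames rotated by the angles $j\pi/N$, $0\le j<N$. Every line has slope at most $\delta$ in some frame. Every $v$ has slope at most $2\delta$ in at most $6$ frames.

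In the $j$-th frame we make three replacements.
\begin{itemize}
\item Cut $J$ into pieces of length at most $r/4$. Replace each piece by the vertical segment with the same midpoint and twice the length.
\item Apply Lemma~\ref{lm:blinds} to these segments. We get a finite union $J_j^*\subset J^{r/2}$ of vertical segments of total length at most $l-1$, such that $|\pi_vJ_j^*|\le\theta'/(4N)$ for all $v$ of slope at least $2\delta$.
\item Cover each segment of $J_j^*$ by consecutive vertical segments of length $\eps^2H$. Replace each of them by the corresponding translate of $\eps^2P$. Call the result $J_j'$.
\end{itemize}
A line of slope at most $\delta$ that meets $J$ meets each of the three new sets.

For small $\eps$, the set $J_j'$ consists of at most $l/(\eps^2H)$ translates of $\eps^2P$. If $v$ has slope at most $2\delta$, scaling and subadditivity give $c_{\eps,v}(J_j')\le\theta l=\theta'/12$. Next, $J_j'$ lies in an $O(\eps^2)$-neighborhood of $J_j^*$, and $J_j^*$ does not depend on $\eps$. So, for small $\eps$, we have $J'_j\subset J^r$, and Lemma~\ref{lm:cross}(ii) gives $c_{\eps,v}(J_j')\le\theta'/(2N)$ for all other $v$. The set $J'=\bigcup_jJ_j'$ proves the claim.

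\emph{Step 3.} Let $K_0$ be the boundary of $[-3,3]^2$ and $r_0=1/4$. Given a finite union of segments $K_{n-1}$ and a number $r_{n-1}$, cut $K_{n-1}$ into segments of length at most $r_{n-1}$. Apply Step 2 to all of them, with $r=r_{n-1}$ and a common $\eps_n<1/n$. Taking $\theta'$ small enough, we obtain a finite union of segments $K_n\subset K_{n-1}^{r_{n-1}}$ with $\sup_vc_{\eps_n,v}(K_n)\le1/n$. By Lemma~\ref{lm:cross}(iii) and compactness of the circle, there is $r_n\le r_{n-1}/2$ such that
\[
\sup_vc_{\eps_n,v}(K_n^{2r_n})\le2/n.
\]

Let $M=\bigcap_n\overline{\bigcup_{k\ge n}K_k}$. Then $M\subset K_n^{2r_n}$ for every $n\ge0$. In particular, $M\subset\{1<|x|<5\}$, and Lemma~\ref{lm:cross}(i) gives $\Pp\{\tau_{\eps_n}<\infty\}\le4/(\pi n)$ for all $v$.

A ray starting in $B$ meets $K_0$ at a point $z_0$ at distance at least $2$ from its origin. The line containing the ray contains points $z_n\in K_n$ with $|z_n-z_{n-1}|\le2r_{n-1}$. They converge to a point of $M$ within distance $1$ of $z_0$, and this point lies on the ray.
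\end{proof}

\section{Proof of the main result}\label{sec:proof}

In coordinates where the orbits are parallel lines, we select one point of $M$ on each line and measure the time that the diffusion spends near the selected points. The mean of this time is easy to compute. Its second moment can be large for particular values of $\eps$. On logarithmic average, however, it obeys the same bound as for a flat wall, wherever the points lie on their lines.

This argument gives the following local statement, which we prove at the end of the section. For $\delta>0$, put
\[
H_\eps(x,\delta)=\Pp\{X_\eps(t,x)\in M\text{ for some }t\in[0,\delta]\}.
\]

\begin{lemma}\label{lm:local}
Let $b(z_0)\ne0$ and $\kappa,\delta_0>0$. There are an open neighborhood $U$ of $z_0$ and a number $\delta\in(0,\delta_0)$ such that, for every $n\ge1$ and every integrable $q\ge0$ vanishing outside
\[
V_n=\{x\in U: S^tx\in M\text{ for at least $n$ values of }t\in(0,\delta)\},
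\]
we have
\begin{equation}\label{eq:local1}
\Avl\int q(x)H_\eps(x,\delta)\,dx\ge\Bigl(\frac n{n+1}-\kappa\Bigr)\int q.
\end{equation}
If $\Sigma$ is a $C^1$-hypersurface through $z_0$ transversal to $b(z_0)$, then $U$ and $\delta$ can be chosen so that
\begin{equation}\label{eq:local2}
\liminf_{\eps\to0}\int q(x)H_\eps(x,\delta)\,dx\ge(1-\kappa)\int q
\end{equation}
for every integrable $q\ge0$ vanishing outside
\[
V_\Sigma=\{x\in U: S^tx\in M\cap\Sigma\text{ for some }t\in(0,\delta)\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eta'>0$, the compact set $\{S^t\xi:0\le t\le T-\eta'\}$ is disjoint from $M$. So~\eqref{eq:expansion} gives $\liminf_{\eps\to0}\tau_\eps\ge T$ almost surely. We may therefore replace $E_{\eps,\eta}$ by $\{\tau_\eps\le T+\eta\}$.

We treat parts (a) and (b) together. In part (a), let $n=1$ and $\mathcal D=\{x:0<T(x)<\infty\}$. In part (b), let $n$ be arbitrary, and keep in $\mathcal D$ only those $x$ for which $T(x)$ is not an isolated time of visit to $M$. In both cases $\mathcal D$ is Borel and $\xi\in\mathcal D$ almost surely on $A$. Note that $b(z(x))\ne0$ for $x\in\mathcal D$, since an equilibrium cannot be reached in finite time.

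The indicator of $A$ can be approximated in $L^1$ by variables
\[
G=g(\xi,W(s_1),\dots,W(s_l))
\]
with $g$ Lipschitz and $0\le g\le1$. So it is enough to prove that, for each such $G$,
\begin{equation}\label{eq:goal}
\Avl\E\bigl[G\one_{\{\xi\in\mathcal D\}}\one_{\{\tau_\eps\le T+\eta\}}\bigr]\ge\frac n{n+1}\E\bigl[G\one_{\{\xi\in\mathcal D\}}\bigr].
\end{equation}
Part (b) then follows by letting $n\to\infty$.

Fix $\kappa\in(0,1/2)$ and $\delta_0\in(0,\eta)$. Countably many of the neighborhoods from Lemma~\ref{lm:local} cover $\{b\ne0\}$. If $x\in\mathcal D$ and $z(x)$ lies in such a neighborhood, then $S^tx$ belongs to the corresponding set $V_n$ for all $t<T(x)$ close to $T(x)$. Taking $t$ rational, we split $\mathcal D$ into countably many disjoint Borel sets $B$. To each of them correspond a time $t\ge0$ and a pair $(U,\delta)$ such that
\[
t<T(x)\quad\text{and}\quad S^tx\in V_n\qquad\text{for all }x\in B.
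\]

Fix one such $B$. Remove from $W$ its increments over $[t,t+\delta]$:
\[
W'(s)=W(s)-W(s\wedge(t+\delta))+W(s\wedge t),\qquad G'=g(\xi,W'(s_1),\dots,W'(s_l)).
\]
Then $\E[\,|G-G'|\mid\xi\,]\le C\sqrt{\delta_0}$, where $C$ depends only on $g$. The removed increments are independent of $(\xi,W')$, and $X_\eps(t)$ is a function of $(\xi,W')$. If $\xi\in B$, a visit to $M$ during $[t,t+\delta]$ implies $\tau_\eps\le T+\eta$. Therefore
\begin{equation}\label{eq:markov}
\E\bigl[G\one_{\{\xi\in B\}}\one_{\{\tau_\eps\le T+\eta\}}\bigr]\ge
\E\bigl[G'\one_{\{\xi\in B\}}H_\eps(X_\eps(t),\delta)\bigr]-C\sqrt{\delta_0}\,\Pp\{\xi\in B\}.
\end{equation}

Almost surely, the diffeomorphisms $X_\eps(t,\cdot)$ and their inverses converge to $S^t$ and $S^{-t}$ locally in $C^1$. Hence the image of any finite absolutely continuous measure under $X_\eps(t,\cdot)$ converges in total variation to its image under $S^t$. For continuous densities this follows from the change of variables formula and Scheff\'e's lemma, and the general case follows by approximation in $L^1$.

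We apply this with $W'$ fixed, to the law of $\xi$ weighted by $G'\one_{\{\xi\in B\}}$. By dominated convergence, the expectation on the right of~\eqref{eq:markov} equals
\[
\E\bigl[G'\one_{\{\xi\in B\}}H_\eps(S^t\xi,\delta)\bigr]+o(1)=\int q(x)H_\eps(x,\delta)\,dx+o(1).
\]
Here $q\ge0$ does not depend on $\eps$, vanishes outside $V_n$, and has integral $\E[G'\one_{\{\xi\in B\}}]$. So~\eqref{eq:local1} gives
\[
\Avl\E\bigl[G\one_{\{\xi\in B\}}\one_{\{\tau_\eps\le T+\eta\}}\bigr]\ge
\Bigl(\frac n{n+1}-\kappa\Bigr)\E\bigl[G\one_{\{\xi\in B\}}\bigr]-2C\sqrt{\delta_0}\,\Pp\{\xi\in B\}.
\]
The functional $\Avl$ is countably superadditive on nonnegative functions. Summing over $B$ and letting $\kappa,\delta_0\to0$, we obtain~\eqref{eq:goal}.

For part (c), let the rectifiable set be covered by hypersurfaces $\Sigma_i$ and an $\Hc^{d-1}$-null set $N$. Consider the $C^1$ map $(t,y)\mapsto S^{-t}y$. The image of $\R\times N$ has zero Lebesgue measure. The restriction of this map to $\R\times\Sigma_i$ is critical wherever $b(y)$ is tangent to $\Sigma_i$, and its critical values have zero measure by Sard's theorem. Thus, almost surely on $A$, the point $z$ lies on some $\Sigma_i$ that is transversal to $b(z)$.

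Let $\mathcal D$ be the set of initial points with this property. Cover the transversal part of each $\Sigma_i$ by countably many neighborhoods from Lemma~\ref{lm:local}. The argument above, with $V_{\Sigma_i}$, $\liminf$ and~\eqref{eq:local2} in place of $V_n$, $\Avl$ and~\eqref{eq:local1}, proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pathwise}]
Fix $\eta>0$ and let $A=\{\Avu\one_{E_{\eps,\eta}}<1/2\}$. If $\Pp(A)>0$, Fatou's lemma gives $\Avu\Pp(A\cap E_{\eps,\eta})<\frac12\Pp(A)$, contrary to part (a). So, almost surely, $\Avu\one_{E_{\eps,1/j}}\ge1/2$ for every $j\ge1$.

We can now choose $1=\eps_0>\eps_1>\dots$ tending to $0$ such that the set
\[
\mathcal E_j=\{\eps\in[\eps_j,\eps_{j-1}):|\tau_\eps-T|\le1/j\}
\]
has measure at least $(1/2-1/j)\log(1/\eps_j)$ with respect to $d\eps/\eps$. The set $\mathcal E=\bigcup_j\mathcal E_j$ has upper logarithmic density at least $1/2$, and $\tau_\eps\to T$ along it. The other two limits in~\eqref{eq:pathwise} follow from~\eqref{eq:expansion}.

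Suppose that $\tau_\eps\to\tau_0$ in probability, and let $A=\{|\tau_0-T|>2\eta\}$. Then $\Pp(A\cap E_{\eps,\eta})\to0$, so $\Pp(A)=0$ by part (a). Hence $\tau_0=T$. The same argument applies to the exit point, because $|X_\eps(\tau_\eps)-z|\le\eta\sup|b|+o(1)$ on $E_{\eps,\eta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:area}]
The set $M$ is the union of a rectifiable set and a purely unrectifiable set $N$ of $\sigma$-finite measure, see~\cite[Chapter 15]{Mattila}. By the Besicovitch--Federer theorem~\cite[Theorem 18.1]{Mattila}, the orthogonal projection of $N$ along almost every $v$ has zero $(d-1)$-dimensional measure. For such $v$ we have $z\notin N$ almost surely, and Theorem~\ref{thm:main}(c) applies.
\end{proof}

The proof of Lemma~\ref{lm:local} rests on a computation for Brownian motion with constant drift. We write points of $\R^d$ as $x=(t,y)\in\R\times\R^{d-1}$ and put $e_1=(1,0)$. For $a>0$ and $0<a_0<1$, define
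\[
g_a(s,x)=(2\pi as)^{-d/2}e^{-|x-se_1|^2/(2as)},\qquad G_a(x)=\int_0^\infty g_a(s,x)\,ds,
\]
\[
k_{a_0}(x)=\int_{a_0}^\infty\bigl(G_a(x)+G_a(-x)\bigr)\frac{da}a.
\]

\begin{lemma}\label{lm:kernel}
Let $\omega$ be the area of the unit sphere in $\R^{d-1}$, with $\omega=2$ for $d=2$. Then
\begin{equation}\label{eq:k0}
k_{a_0}(t,y)\le\frac{2}{\omega|y|^{d-1}}.
\end{equation}
Moreover, for every $c>0$ there is $C=C(c,d)$ such that, for all $a_0$,
\begin{align}
\int_{|y|\le1}\sup_{t}k_{a_0}(t,y)\,dy&\le2\log(1/a_0)+C,\label{eq:k1}\\
\int_{|y|\le1}\sup_{|t|\ge c}k_{a_0}(t,y)\,dy&\le\log(1/a_0)+C.\label{eq:k2}
\end{align}
\end{lemma}

\begin{proof}
Put $R^2=(t-s)^2+|y|^2$ and $\gamma(u)=\int_0^ur^{d/2-1}e^{-r}dr$. We integrate first in $a$, substituting $r=R^2/(2a|s|)$. The term $G_a(-x)$ supplies the negative values of $s$, and we get
\begin{equation}\label{eq:kformula}
k_{a_0}(t,y)=\pi^{-d/2}\int_{-\infty}^\infty R^{-d}\,\gamma\Bigl(\frac{R^2}{2a_0|s|}\Bigr)\,ds.
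\end{equation}
If we replace $\gamma$ by its upper bound $\Gamma(d/2)$, the integral no longer depends on $t$. The right side becomes $\Gamma(\frac{d-1}2)\pi^{-(d-1)/2}|y|^{1-d}$, which proves~\eqref{eq:k0}.

For small $y$ we use $\gamma(u)\le Cu^{1/4}$. The integrand in~\eqref{eq:kformula} is then at most $Ca_0^{-1/4}R^{1/2-d}|s|^{-1/4}$. On $\{|s|\le|y|\}$ we use $R\ge|y|$. On $\{|s|>|y|\}$ we use $|s|^{-1/4}\le|y|^{-1/4}$ and $\int R^{1/2-d}ds=C|y|^{3/2-d}$. This gives
\[
k_{a_0}(t,y)\le Ca_0^{-1/4}|y|^{5/4-d}.
\]
The integral of this bound over $|y|\le a_0$ is a constant. The integral of~\eqref{eq:k0} over $a_0<|y|\le1$ is $2\log(1/a_0)$. This proves~\eqref{eq:k1}.

Now let $|t|\ge c$. On $\{|s|\le c/2\}$ we have $R\ge c/2$, so this part of~\eqref{eq:kformula} is bounded. On the complement, $|s|^{-1/4}$ is bounded. Therefore
\[
k_{a_0}(t,y)\le C+Ca_0^{-1/4}|y|^{3/2-d}.
\]
The integral of this bound over $|y|\le\sqrt{a_0}$ is bounded. The integral of~\eqref{eq:k0} over $\sqrt{a_0}<|y|\le1$ is $\log(1/a_0)$. This proves~\eqref{eq:k2}.
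\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:local}]
We may assume that $\kappa$ is small. It is enough to prove~\eqref{eq:local1} and~\eqref{eq:local2} with $C_d\kappa$ in place of $\kappa$, where $C_d$ depends only on $d$.

\emph{Step 1: local coordinates.} Choose a $C^3$ chart $\Psi$ near $z_0$ with $\Psi(z_0)=0$ and $D\Psi\,b=e_1$. After composing it with a linear map that fixes $e_1$, we may assume that $(D\Psi\,\sigma)(D\Psi\,\sigma)^*=\lambda I$ at $z_0$ for some $\lambda>0$. Put $a=\lambda\eps^2$. Logarithmic averages in $a$ and in $\eps$ have the same lower limits. By It\^o's formula, while $X_\eps$ stays in the chart, $Z=\Psi(X_\eps)$ satisfies
\begin{equation}\label{eq:Z}
dZ=\bigl(e_1+a\tilde b(Z)\bigr)ds+\sqrt a\,\tilde\sigma(Z)\,dW,
\end{equation}
where $\tilde b$ and $\tilde\sigma$ are $C^1$ and $\tilde\sigma\tilde\sigma^*(0)=I$.

Let $B_r$ be the closed ball of small radius $r\le1/2$ around $0$. Extend $\tilde b$ and $\tilde\sigma$ from $B_r$ to $\R^d$ by composing them with the nearest point projection onto $B_r$. Their bounds and Lipschitz constants are uniform in $r$, and $\|\tilde\sigma\tilde\sigma^*-I\|\le Cr$ everywhere. From now on, $Z$ solves~\eqref{eq:Z} with the extended coefficients, and $p_a(s,x,x')$ is its transition density.

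We use the classical parametrix estimate, see~\cite[Chapter 1]{Friedman64} and~\cite[Chapter 6]{Friedman75}. Consider a diffusion started at $0$ whose drift and diffusion matrix $\alpha(s,u)$ are bounded and Lipschitz on $[0,1]\times\R^d$, with $\alpha$ uniformly positive definite. Its density at $(s,u)$ differs from the centered Gaussian density with covariance $s\alpha(s,u)$ by at most $Cs^{1/4-d/2}e^{-|u|^2/(Cs)}$. The constant depends only on $d$ and the bounds just listed.

For $Z(0)=x$, the process $(Z(s)-x-se_1)/\sqrt a$ satisfies these assumptions uniformly in $x$, $r$ and $a\le\lambda$. So there are $C,\Lambda\ge1$, independent of $r$ and $a$, such that
\[
|p_a(s,x,x')-g_a(s,x'-x)|\le C(r+s^{1/4})\,g_{\Lambda a}(s,x'-x),\qquad s\le1.
\]
Put $\delta=r/4$, and fix $r$ so small that $\delta<\delta_0$ and
\begin{equation}\label{eq:parametrix}
|p_a(s,x,x')-g_a(s,x'-x)|\le\kappa\,g_{\Lambda a}(s,x'-x),\qquad s\le\delta.
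\end{equation}
Let $U$ be the preimage under $\Psi$ of the interior of $B_{r/2}$. Let $K=\Psi(M\cap\Psi^{-1}B_r)$, a compact set. Denote by $h_a(x)$ the probability that $Z$, started at $x$, hits $K$ by time $\delta$. Starting from $B_{r/2}$, the process stays inside $B_r$ until time $\delta$ with probability $1-o(1)$, uniformly in the starting point. So $H_\eps(\Psi^{-1}x,\delta)\ge h_a(x)-o(1)$ on $\Psi(U)$, and we may work with $h_a$ in the new coordinates.

\emph{Step 2: an occupation time.} If $(t,y)\in\Psi(V_n)$, there are rational numbers
\[
t<u_1<v_1<u_2<\dots<u_n<v_n<t+\delta
\]
such that each segment $[u_i,v_i]\times\{y\}$ meets $K$. Given these numbers, let $Y$ be the compact set of all $y$ with the last property, and let $J=(v_n-\delta,u_1)$. Countably many sets $J\times Y$ cover $\Psi(V_n)$. By superadditivity, we may assume that $q$ vanishes outside one of them and that $\int q=1$.

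For $y\in Y$, let $f_i(y)$ be the smallest $t\in[u_i,v_i]$ with $(t,y)\in K$. The functions $f_i$ are lower semicontinuous, hence Borel. For $w>0$, define
\[
F(t,y)=\frac1w\sum_{i=1}^n\one_{\{y\in Y,\ f_i(y)\le t\le f_i(y)+w\}},\qquad L=\int_0^\delta F(Z(s))\,ds.
\]

Fix $\theta>0$. Choose a continuous probability density $\rho$ with compact support in $J\times\R^{d-1}$ such that $\|\rho-q\|_{L^1}\le\theta$. Put $\bar\rho(y)=\int\rho(t,y)\,dt$, so that $1-\theta\le\int_Y\bar\rho\le1$. We write $\Pp_\rho$ and $\E_\rho$ when $Z(0)$ has density $\rho$. We take $w$ so small that $\rho$ vanishes for $t\le v_n+w-\delta$, and the intervals $[u_i,v_i+w]$ are at distance at least some fixed $c>0$ from each other. All estimates below are uniform in such $w$.

The occupation density of $Z$ is
\[
\nu_a(x')=\int_0^\delta\!\!\int\rho(x)p_a(s,x,x')\,dx\,ds.
\]
If $p_a$ is replaced here by $g_a$ or $g_{\Lambda a}$, the integral converges uniformly, as $a\to0$, to $\int_0^\delta\rho(x'-se_1)\,ds$. For $x'=(t',y')$ with $u_1\le t'\le v_n+w$, this limit is $\bar\rho(y')$. By~\eqref{eq:parametrix}, there is $a_1\in(0,1)$ such that, for these $x'$ and all $a\le a_1$,
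\begin{equation}\label{eq:nu}
(1-\kappa)\bar\rho(y')-\theta\le\nu_a(x')\le\psi(y'):=(1+\kappa)\bar\rho(y')+\theta.
\end{equation}
In the rest of the proof, the constants in $O(\theta)$ do not depend on $\rho$, $w$ or $a$. The lower bound in~\eqref{eq:nu} gives
\begin{equation}\label{eq:first}
\E_\rho L=\int\nu_aF\ge n\bigl(1-\kappa-O(\theta)\bigr),\qquad a\le a_1.
\end{equation}

\emph{Step 3: proof of~\eqref{eq:local1}.} By the Markov property, \eqref{eq:parametrix} and~\eqref{eq:nu},
\[
\E_\rho L^2\le2\iint\psi(y)F(x)F(x')\,(G_a+\kappa G_{\Lambda a})(x'-x)\,dx\,dx'.
\]
We integrate over $a\in[a_0,a_1]$ with respect to $da/a$. Since $\Lambda\ge1$, both Green functions integrate to at most $\int_{a_0}^\infty G_a\,da/a$. Symmetrizing in $x$ and $x'$, we get
\[
\int_{a_0}^{a_1}\E_\rho L^2\,\frac{da}a\le(1+\kappa)\iint\max\bigl(\psi(y),\psi(y')\bigr)F(x)F(x')\,k_{a_0}(x'-x)\,dx\,dx'.
\]
The function $\psi$ is uniformly continuous. So the maximum is at most $\psi(y)+\theta$ unless $|y-y'|$ exceeds a fixed positive number. By~\eqref{eq:k0}, such distant pairs contribute a quantity bounded uniformly in $a_0$ and $w$.

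Suppose that $x$ lies in the $i$-th of the $n$ layers on which $F>0$. In the integral over $x'$, the same layer is estimated by~\eqref{eq:k1}, and each of the other $n-1$ layers by~\eqref{eq:k2}. Therefore
\[
\int F(x')k_{a_0}(x'-x)\,dx'\le(n+1)\log(1/a_0)+C.
\]
Since $\int F(x)(\psi(y)+\theta)\,dx\le n(1+\kappa+O(\theta))$, we conclude that
\begin{equation}\label{eq:second}
\int_{a_0}^{a_1}\E_\rho L^2\,\frac{da}a\le n(n+1)\bigl((1+\kappa)^2+O(\theta)\bigr)\log(1/a_0)+C',
\end{equation}
where $C'$ does not depend on $a_0$ or $w$.

We now use the elementary inequality
\[
\one_{\{L>0\}}\ge\frac{2L}{n+1}-\frac{L^2}{(n+1)^2}.
\]
Together with~\eqref{eq:first} and~\eqref{eq:second}, it gives
\[
\int_{a_0}^{a_1}\Pp_\rho\{L>0\}\,\frac{da}a\ge\frac n{n+1}\bigl(1-5\kappa-O(\theta)\bigr)\log(1/a_0)-C'',
\]
with $C''$ independent of $a_0$ and $w$. If $L>0$, then $Z$ comes within distance $w$ of $K$ by time $\delta$. As $K$ is compact and the paths are continuous, the probability of this last event decreases to $\int\rho h_a$ as $w\to0$. By dominated convergence, the inequality holds with $\int\rho h_a$ in place of $\Pp_\rho\{L>0\}$. Finally, $\int qh_a\ge\int\rho h_a-\theta$. Dividing by $\log(1/a_0)$, and letting $a_0\to0$ and then $\theta\to0$, we obtain~\eqref{eq:local1}.

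\emph{Step 4: proof of~\eqref{eq:local2}.} By transversality, we can take $r$ in Step 1 so small that the part of $\Psi(\Sigma)$ in $B_r$ lies on the graph $\{(f(y),y):|y|\le r\}$ of a $C^1$ function with $|\nabla f-\nabla f(0)|\le\kappa$. Repeat Step 2 with $n=1$ and with $K$ replaced by its intersection with this graph. Then $f_1=f$ on $Y$, and the set $K_w=\{F>0\}$ is compact. The strong Markov property at the time of hitting $K_w$ gives
\begin{equation}\label{eq:strong}
\E_\rho L\le\Pp_\rho\{Z\text{ hits }K_w\text{ by time }\delta\}\,\sup_{x\in K_w}\int(G_a+\kappa G_{\Lambda a})(x'-x)F(x')\,dx'.
\end{equation}

Let $p=\nabla f(0)$. For $x=(f(y)+u,y)$ and $x'=(f(y')+u',y')$ in $K_w$, put
\[
\tilde x=\bigl(u'-u+p\cdot(y'-y),\ y'-y\bigr).
\]
For every $s$ we have $|x'-x-\tilde x|\le\kappa|y'-y|\le\kappa|\tilde x-se_1|$. Hence
\[
G_a(x'-x)\le(1-\kappa)^{-d}G_{a'}(\tilde x),\qquad a'=a/(1-\kappa)^2.
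\]
For every $t_0\in\R$, with $\varsigma=a'(1+|p|^2)$,
\[
\int_{\R^{d-1}}G_{a'}(t_0+p\cdot y,y)\,dy=\int_0^\infty\frac{e^{-(t_0-s)^2/(2\varsigma s)}}{\sqrt{2\pi\varsigma s}}\,ds=\min\bigl(1,e^{2t_0/\varsigma}\bigr)\le1.
\]
The same bounds hold with $\Lambda a$ in place of $a$. So the supremum in~\eqref{eq:strong} is at most $(1+\kappa)(1-\kappa)^{-d}$. Using~\eqref{eq:first} and letting $w\to0$, we get
\[
\int qh_a\ge\frac{(1-\kappa)^{d+1}}{1+\kappa}-O(\theta),\qquad a\le a_1.
\]
Since $\theta$ is arbitrary, \eqref{eq:local2} follows.
\end{proof}

\section{Proof of Lemmas~\ref{lm:cross}, \ref{lm:layers} and~\ref{lm:blinds}}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lm:cross}]
Take $v=e_1$. The two coordinates of the process are independent. So, if it starts from Lebesgue measure on a vertical line, it first reaches any vertical line further to the right with Lebesgue distribution. By the strong Markov property, the cross-section does not depend on $\ell$, and (i) holds. The scaling relation holds because $\eps^{-1}W(\eps^2s)$ is a Wiener process. Monotonicity, subadditivity and invariance are immediate.

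For (ii), we may assume that $K\subset[0,R]\times\R$ and start on $\{0\}\times\R$. The last time $\vartheta$ at which the first coordinate equals $R$ has mean $R+\eps^2$ and is independent of $W_2$. Therefore $N=\sup_{s\le\vartheta}\eps|W_2(s)|$ satisfies
\begin{equation}\label{eq:osc}
\E N\le C\eps\sqrt{R+\eps^2}.
\end{equation}
The path from $(0,y)$ can hit $K$ only if $y$ is within distance $N$ of $\pi_vK$. The set of such $y$ has length at most $|\pi_vK|+2nN$, which proves (ii). In particular, all cross-sections are finite.

For (iii), note that the path is continuous and tends to infinity. If it meets every $K^r$, then it meets $K$. So $c_{\eps,v}(K^r)\to c_{\eps,v}(K)$ as $r\to0$. If $|v'-v|\le r$, the rotation taking $v'$ to $v$ maps $K^r$ into $K^{Cr}$, with $C$ depending only on $K$ for $r\le1$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:layers}]
We take $v=e_1$. The case $v=-e_1$ is the same, with the layers crossed in the opposite order. The set $P'$ is contained in the union of the periodic layers
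\[
P_i=P+(i\Delta,ih)+\{0\}\times mh\Z\ \subset\ [i\Delta,i\Delta+\Delta/2]\times\R,\qquad i=0,\dots,m-1.
\]
Start the process at any point with first coordinate $-\Delta/4$. For $i=0,\dots,m$, let $\vartheta_i$ be the first time at which the first coordinate equals $i\Delta-\Delta/4$. Let $A_i$ be the event that $P_i$ is hit during $[\vartheta_i,\vartheta_{i+1}]$. The layer $P_i$ cannot be hit before $\vartheta_i$. To hit it after $\vartheta_{i+1}$, the first coordinate has to move back by $\Delta/4$. This has probability $e^{-\Delta/(2\eps^2)}\le2\eps^2/\Delta$.

Condition on the past up to $\vartheta_i$. The time needed to reach the line $\{i\Delta\}\times\R$ has mean $\Delta/4$ and variance $\eps^2\Delta/4$. So it is smaller than $\Delta/8$ with probability at most $16\eps^2/\Delta$. Given that it takes a value $s\ge\Delta/8$, the second coordinate on arrival is Gaussian with variance $\eps^2s$. Its law modulo $mh$ is then within $Cmh/(\eps\sqrt\Delta)$ of the uniform law in total variation.

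Starting from a uniformly distributed point of $\{i\Delta\}\times[0,mh)$, the process hits $P_i$ with probability at most $c_{\eps,v}(P)/(mh)\le\beta/m$. This follows by summing over the translates of $P$ that make up $P_i$. Hence the conditional probability of $A_i$, given the past up to $\vartheta_i$, is at most
\[
\frac\beta m+C_m\Bigl(\frac h{\eps\sqrt\Delta}+\frac{\eps^2}\Delta\Bigr).
\]
Conditioning successively at $\vartheta_{m-1},\dots,\vartheta_0$, we find that the process hits $P'$ with probability at most
\[
1-\Bigl(1-\frac\beta m\Bigr)^m+C_m\Bigl(\frac h{\eps\sqrt\Delta}+\frac{\eps^2}\Delta\Bigr),
\]
with a new constant $C_m$. We integrate this bound over the starting points with second coordinate in $[0,H]$. By~\eqref{eq:osc} with $R=(m+1)\Delta$, the other starting points contribute at most $C_m\eps\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:blinds}]
We say that a segment has tilt $u$ and height $h$ if it is a translate of $\{(uy,y):|y|\le h/2\}$. The lines $y=p+\theta t$ of a given slope $\theta$ that meet such a segment correspond to an interval of values of $p$. This interval has length $h|1-\theta u|$, and its center corresponds to the line through the midpoint.

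Put $U=1/(2\delta)$. If $|u|,|u'|\le U$ and $|\theta|\le\delta$, then
\[
0<\frac{1-\theta u}{1-\theta u'}\le1+2\delta|u-u'|.
\]
We can therefore change the tilt from $u$ to $u'$ as follows. Cut every segment into equal pieces. Replace each piece by the segment with the same midpoint, tilt $u'$, and height multiplied by $1+2\delta|u-u'|$. Every line of slope at most $\delta$ that meets the old set meets the new one. If the pieces are short enough, the new set lies in any prescribed neighborhood of the old one.

Starting from $J$, change the tilt from $0$ to $-U$, then from $-U$ to $U$ in steps of size at most $\alpha=\zeta/(2e^4h)$, and then back to $0$. Let $J^*$ be the final set. The total variation of the tilt is $4U$. So the total height at each stage is at most $e^{8\delta U}h=e^4h$.

If $v$ has slope $\theta$ with $|\theta|\ge2\delta$, then $1/\theta\in[-U,U]$. So $|u-1/\theta|\le\alpha$ at some stage. At that stage, a segment of height $h'$ has a projection along $v$ of length
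\[
h'\frac{|1-\theta u|}{\sqrt{1+\theta^2}}\le h'|u-1/\theta|\le\alpha h',
\]
with the obvious interpretation for vertical $v$. The projection of the whole set then has length at most $\zeta/2$.

It remains to specify the neighborhoods. If the $i$-th stage consists of $n_i$ segments, we place the next stage in its $r_i$-neighborhood, where $r_0\le r/2$, $r_i\le r_{i-1}/2$ and $4n_ir_i\le\zeta/2$. Then $J^*$ lies within distance $2r_i$ of the $i$-th stage. So $J^*\subset J^r$, and each projection of $J^*$ is longer than that of any earlier stage by at most $\zeta/2$. This gives $|\pi_vJ^*|\le\zeta$.
\end{proof}

\end{document}
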